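\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{Short Proofs of Two Partial Forms of the\\
Faudree--Gy\'arf\'as--Schelp--Tuza Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faudree, Gy\'arf\'as, Schelp and Tuza conjectured in 1990 that a strong
clique in a loopless multigraph of maximum degree $\Delta$ has at most
$\Delta^2+\lfloor\frac{\Delta}{2}\rfloor^2$ edges. Lu, Qiao, Ying and Song
recently proved this with flag algebra certificates and machine-checked case
analysis. We set out to replace their proof by an elementary one and have
succeeded only in part. We prove the conjectured bound, for every $\Delta$ and
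with parallel edges allowed, when the strong clique is induced. The argument
counts edges around two nonadjacent vertices and needs no separate treatment
of small degrees. For an arbitrary strong clique in a loopless multigraph we
prove the weaker bound $\frac43\Delta^2$. Both proofs are self-contained and
use no computation. \textbf{We do not give a new proof of the full conjecture.}
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Preliminaries}

Multigraphs are finite and have no loops. The degree $d(v)$ counts parallel
edges separately, and $\Delta(G)$ is the maximum degree of $G$. The set of
vertices adjacent to $v$ is $N(v)$, so $v\notin N(v)$ and $|N(v)|\le d(v)$.
A vertex is \emph{complete} to a set $X$ if it is adjacent to every vertex of
$X$. We write $G[X]$ for the multigraph induced by $X$.

A set $S$ of edges is a \emph{strong clique} if any two disjoint edges of $S$
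are joined by an edge of $G$. These sets are the cliques in the square of the
line graph, so their largest size is $\omega(L(G)^2)$. Once $S$ is fixed, we
call its edges \emph{marked}. For a vertex $v$, let $h(v)$ be the number of
marked edges at $v$, let $N_S(v)$ be the set of their other endpoints, and put
$b(v)=|N_S(v)|$.

A strong clique is \emph{induced} if, whenever two adjacent vertices are both
incident with marked edges, some marked edge joins them. In that case the
marked edges remain a strong clique after all unmarked edges are deleted.

\subsection{Background and Main Results}

For an integer $D\ge0$, put $f(D)=D^2+\lfloor\frac D2\rfloor^2$. The
Erd\H{o}s--Ne\v{s}et\v{r}il conjecture predicts that $f(\Delta)$ colors suffice
for a strong edge coloring. The edges of a strong clique need distinct colors,
which led to the following weaker statement.

\begin{conjecture}[\cite{FGST}]\label{conj:fgst}
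If $G$ is a loopless multigraph, then $\omega(L(G)^2)\le f(\Delta(G))$.
\end{conjecture}

\textbf{Table~\ref{tab:bounds}} lists the known upper bounds. In addition,
Chung, Gy\'arf\'as, Tuza and Trotter~\cite{CGTT} proved the bound $f(\Delta)$
for simple graphs whose whole edge set is a strong clique.

\begin{table}[ht]
\centering
\caption{Known upper bounds on $\omega(L(G)^2)$, where $\Delta=\Delta(G)$.}
\label{tab:bounds}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|}
\hline
Class & Authors & Bound\\
\hline
Multigraphs & Faudree, Schelp, Gy\'arf\'as and Tuza~\cite{FGST} & $(2-\varepsilon)\Delta^2$\\
Simple graphs & Bruhn and Joos~\cite{BJ} & $1.74\Delta^2$ for $\Delta\ge400$\\
Simple graphs & \'Sleszy\'nska-Nowak~\cite{SN} & $\frac32\Delta^2$\\
Simple graphs & Faron and Postle~\cite{FP} & $\frac43\Delta^2$\\
Simple graphs & Kumar, Mohar and Pragada~\cite{KMP} & $\frac{2607}{1987}\Delta^2$\\
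Multigraphs & Lu, Qiao, Ying and Song~\cite{LQYS} & $f(\Delta)$\\
\hline
\end{tabular}
\end{table}

The last row settles \textbf{Conjecture~\ref{conj:fgst}}. Its proof relies on
semidefinite certificates for several ranges of the clique size and of the
degree, and on Boolean refutations for $\Delta=7$. We prove the following two
statements by hand.

\begin{theorem}\label{thm:general}
Every strong clique in a loopless multigraph $G$ has at most
$\frac43\Delta(G)^2$ edges.
\end{theorem}

\begin{theorem}\label{thm:induced}
Every induced strong clique in a loopless multigraph $G$ has at most
$f(\Delta(G))$ edges.
\end{theorem}

Both theorems are consequences of the result of~\cite{LQYS}, so only the proofs
are offered as new. They fall short of that result: for a strong clique that is
not induced, we obtain $\frac43\Delta^2$ in place of $f(\Delta)$.
\textbf{Theorem~\ref{thm:general}} extends the bound of~\cite{FP} to
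multigraphs. For simple graphs it is weaker than~\cite{KMP}.
\textbf{Theorem~\ref{thm:induced}} extends the theorem of~\cite{CGTT} to
multigraphs, and our proof does not use that theorem.

The known extremal examples~\cite{FGST} show that
\textbf{Theorem~\ref{thm:induced}} is sharp. Arrange five independent sets in
a cycle and join consecutive sets completely. All the edges form a strong
clique. Sizes $s,s,s,s,s$ give maximum degree $2s$ and $f(2s)$ edges. Sizes
$s,s,s,s+1,s+1$ give maximum degree $2s+1$ and $f(2s+1)$ edges.

\section{The Method of the Proofs}\label{sec:method}

Throughout, $G$ has maximum degree at most $D$, and $S$ is a strong clique with
$m>0$ edges. Both proofs fix one or two vertices, called \emph{roots}. The edges
meeting a neighborhood of a root are counted by degrees. The remaining edges
must send many edges into those neighborhoods, and this limits their number.

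\subsection{Edges Far from a Root}

An edge is \emph{far from} $v$ if neither of its endpoints lies in $N(v)$. Such
an edge is not incident with $v$.

\begin{lemma}\label{lem:far}
If a marked edge $yz$ is far from $v$, then each vertex of $N_S(v)$ is adjacent
to $y$ or to $z$.
\end{lemma}

\begin{proof}
Let $vu$ be marked. It is disjoint from $yz$, so some edge joins the two. The
joining edge cannot contain $v$, and therefore contains $u$.
\end{proof}

The next bound is the count used by \'Sleszy\'nska-Nowak~\cite{SN}. The proof
below applies to parallel edges as well.

\begin{lemma}\label{lem:half}
If $b=b(v)\ge1$, then at most $\frac12D(2D-b)$ marked edges are far from $v$.
\end{lemma}

\begin{proof}
For $y\notin N(v)$, put $c_y=|N(y)\cap N_S(v)|$. Then $\sum_yc_y\le bD$, and $y$
lies on at most $D-c_y$ edges far from $v$. If $yz$ is marked and far from $v$,
then $c_y,c_z<D$, and $c_y+c_z\ge b$ by \textbf{Lemma~\ref{lem:far}}. The
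function $c\mapsto\frac{c}{D-c}$ is increasing and convex on $[0,D)$, so
\[
 \frac{c_y}{D-c_y}+\frac{c_z}{D-c_z}\ge\frac{2b}{2D-b}.
\]
Summed over the marked edges far from $v$, the left side is at most
$\sum_yc_y\le bD$. The bound follows.
\end{proof}

\subsection{Two Nonadjacent Roots}\label{subsec:two}

Suppose in this subsection that every edge of $G$ is marked. Given nonadjacent
vertices $v$ and $x$, possibly equal, define
\[
 K=N(v)\cap N(x),\qquad P=N(v)\setminus N(x),\qquad Q=N(x)\setminus N(v),
\]
and put $U=K\cup P\cup Q$ and $Y=V(G)\setminus U$. Both roots belong to $Y$ and
have no neighbor in $Y$.

\begin{lemma}\label{lem:two}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item Every vertex of $P$ is complete to $Q$.
\item If $yz$ is an edge of $G[Y]$, then $U\subseteq N(y)\cup N(z)$.
\item If $y\in Y$ and $w\in K$ are nonadjacent, then $w$ is complete to
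$N(y)\cap(P\cup Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is an instance of \textbf{Lemma~\ref{lem:far}}. For (i), an edge $xu$
with $u\in Q$ is far from $v$, and no vertex of $P$ is adjacent to $x$. For
(ii), the edge $yz$ is far from both roots. For (iii), an edge $yu$ is far from
$x$ if $u\in P$ and far from $v$ if $u\in Q$, while $w$ is adjacent to both
roots.
\end{proof}

Parts (ii) and (iii) show that edges of $G[Y]$ can force edges between $K$ and
$P\cup Q$. An edge of the latter kind is counted twice in the degree sum over
$U$. In \textbf{Section~\ref{sec:exact}} we choose the roots so that this double
counting, together with the unused degree at the roots, compensates for all the
edges of $G[Y]$.

\section{The Proof of the Bound \texorpdfstring{$\frac43\Delta^2$}{4 Delta squared / 3}}
\label{sec:general}

We follow Faron and Postle~\cite{FP} in reducing the problem to bipartite strong
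cliques with bounded degree sums.

\subsection{Bipartite Strong Cliques}

The first step of the next proof, which charges far edges to edges at the
neighbors of the root, also appears in~\cite{KMP}. The proofs in~\cite{FP,KMP}
then use induction. We use one inequality at each vertex instead, and this
allows parallel edges.

\begin{lemma}\label{lem:bipartite}
Suppose the marked edges form a bipartite multigraph and
$d(y)+d(z)\le\sigma$ for every marked edge $yz$. Then $m\le\frac13\sigma^2$.
\end{lemma}

\begin{proof}
Let $X,X'$ be the two classes. Choose $x$ maximizing $h(x)$, say $x\in X$, and
write $h=h(x)$. Put $P=N_S(x)\subseteq X'$, $p=|P|\le h$ and
$J=N(x)\setminus P$. Every vertex of $P$ has degree at most $n=\sigma-d(x)$.
Also $|J|\le d(x)-h$, so $n+|J|\le\sigma-h$.

For $t\notin N(x)$, let $g_t$ count the edges of $G$ from $t$ to $P$. Then
$\sum_tg_t\le pn$. For $y\in X\setminus N(x)$, let $T_y$ count the marked edges
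at $y$ that avoid $J$, let $r_y$ count those among them that also avoid $P$, and
put $\theta_y=\min\{1,g_y/p\}$. At most $h|J|$ marked edges meet $J$, so
\begin{equation}\label{eq:split}
 m\le h|J|+\sum_yT_y .
\end{equation}

An edge $yz$ counted by $r_y$ is far from $x$. By \textbf{Lemma~\ref{lem:far}}
we have $g_y+g_z\ge p$, and hence $1-\theta_y\le g_z/p$. Each $z$ lies on at most
$h$ marked edges. Therefore
\begin{equation}\label{eq:budget}
 \sum_y\bigl(h\theta_y+r_y(1-\theta_y)\bigr)
 \le\frac hp\sum_{y\in X\setminus N(x)}g_y+\frac hp\sum_{z\in X'\setminus N(x)}g_z
 \le hn .
\end{equation}
On the other hand, $T_y-r_y\le\min\{h,g_y\}\le h\theta_y$ and $T_y\le h$. Thus
\[
 h\theta_y+r_y(1-\theta_y)
 \ge h\theta_y+(T_y-h\theta_y)(1-\theta_y)
 \ge T_y(1-\theta_y+\theta_y^2)\ge\tfrac34T_y .
\]
With \eqref{eq:split} and \eqref{eq:budget}, this gives
$m\le h|J|+\frac43hn\le\frac43h(\sigma-h)\le\frac13\sigma^2$.
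\end{proof}

\subsection{Averaging over the Marked Edges}

A vertex of largest marked degree may have few distinct neighbors in a
multigraph, and it is then a poor root. We average over all marked edges
instead.

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:general}}]
Take $D=\Delta(G)$. Write $e(X,X')$ for the number of marked edges between
disjoint sets $X$ and $X'$, and put
\[
 s(v)=\sum_{w\in N(v)}h(w),\qquad
 F(b)=\min\Bigl\{\tfrac13(2D-b)^2,\ \tfrac12D(2D-b)\Bigr\}.
\]
Fix a marked edge $uv$. Let $A=N(u)\setminus N(v)$, $B=N(v)\setminus N(u)$,
$C=N(u)\cap N(v)$, and let $Z$ consist of the other vertices. No marked edge
lies inside $Z$, since it would not be joined to $uv$. Adding the marked degrees
and using $e(C,Z)\le\sum_{w\in C}h(w)$, we obtain
\begin{equation}\label{eq:handshake}
 2m=s(u)+s(v)-\sum_{w\in C}h(w)+\sum_{z\in Z}h(z)
 \le s(u)+s(v)+e(A,Z)+e(B,Z).
\end{equation}

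The marked edges between $A$ and $Z$ are far from $v$ and form a bipartite
strong clique in $G-N(v)$. By \textbf{Lemma~\ref{lem:far}}, the endpoints of each
have degree sum at most $2D-b(v)$ in $G-N(v)$.
\textbf{Lemmas~\ref{lem:half} and~\ref{lem:bipartite}} therefore give
$e(A,Z)\le F(b(v))$. Symmetrically, $e(B,Z)\le F(b(u))$.

Sum \eqref{eq:handshake} over all marked edges. Applying
$2h(v)h(w)\le h(v)^2+h(w)^2$ to each adjacent pair $\{v,w\}$ yields
\[
 2m^2\le\sum_vh(v)\bigl(s(v)+F(b(v))\bigr)
 \le\sum_vh(v)\bigl(|N(v)|\,h(v)+F(b(v))\bigr).
\]
Since $\sum_vh(v)=2m$, some $v$ with $h(v)>0$ satisfies
$m\le|N(v)|\,h(v)+F(b(v))$. Write $b(v)=\xi D$ with $0<\xi\le1$. We have
$|N(v)|+h(v)\le D+b(v)$, so $|N(v)|\,h(v)\le\frac14(1+\xi)^2D^2$. If
$\xi\le\frac12$, then
\[
 \frac m{D^2}\le\frac{(1+\xi)^2}4+\frac{2-\xi}2=\frac{5+\xi^2}4\le\frac{21}{16}.
\]
If $\xi\ge\frac12$, then
\[
 \frac m{D^2}\le\frac{(1+\xi)^2}4+\frac{(2-\xi)^2}3 .
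\]
The right side is convex in $\xi$, and equals $\frac{21}{16}$ at $\xi=\frac12$
and $\frac43$ at $\xi=1$. In both cases $m\le\frac43D^2$.
\end{proof}

\section{The Proof of the Bound
\texorpdfstring{$\Delta^2+\lfloor\frac\Delta2\rfloor^2$}{f(Delta)} for Induced Strong Cliques}
\label{sec:exact}

This section proves \textbf{Theorem~\ref{thm:induced}}. Put $D=\Delta(G)$ and
delete the unmarked edges. Because $S$ is induced, the whole edge set of the
resulting multigraph, again called $G$, is a strong clique.

\subsection{The Choice of the Roots}

Choose nonadjacent vertices $v,x$, possibly equal, so that $|N(v)\cup N(x)|$ is
as large as possible. Define $K,P,Q,U,Y$ as in
\textbf{Subsection~\ref{subsec:two}}. Write $\kappa=|K|$, $p=|P|$ and $q=|Q|$,
and name the roots so that $p\ge q$. Put
\[
 \eta_v=D-\kappa-p,\qquad \eta_x=D-\kappa-q,\qquad
 \eta=\eta_v+\eta_x,\qquad \pi=\min\{q,D-q\}.
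\]
All four are nonnegative integers. Let $\ell$ be the number of adjacent pairs
with one vertex in $K$ and the other in $P\cup Q$, and let $R$ be the number of
edges of $G[Y]$.

By \textbf{Lemma~\ref{lem:two}}(i), at least $pq+\ell$ edges lie inside $U$.
Hence at most $D|U|-pq-\ell$ edges meet $U$. Since
\[
 D(\kappa+p+q)-pq=D^2+q(D-q)-\eta_v(D-q)-\eta_xq,
\]
we obtain the basic estimate
\begin{equation}\label{eq:basic}
 m\le D^2+\pi(D-\pi)-\eta\pi-\ell+R .
\end{equation}

For $y\in Y$, let $r_y$ be its degree in $G[Y]$, and define
\[
 b_y=|N(y)\cap Y|,\qquad t_y=|N(y)\cap(P\cup Q)|,\qquad k_y=|K\setminus N(y)|.
\]
The vertex $y$ is adjacent to neither root, and
$|N(v)\cup N(y)|=\kappa+p+|N(y)\cap Q|+b_y$. Comparing the pairs $\{v,y\}$ and
$\{x,y\}$ with $\{v,x\}$ gives
\begin{equation}\label{eq:maximal}
 b_y\le|Q\setminus N(y)|,\qquad b_y\le|P\setminus N(y)| .
\end{equation}
The degree bound at $y$ reads
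\begin{equation}\label{eq:degree}
 r_y\le k_y+D-\kappa-t_y .
\end{equation}

\subsection{The Edges Far from Both Roots}

If $R>0$, fix an edge $yz$ of $G[Y]$ maximizing $r_y+r_z$. Name its endpoints so
that $t_z\ge t_y$, and put $\beta=\max\{b_y,b_z\}$.

\begin{lemma}\label{lem:remainder}
If $R>0$, then the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $2b_z\le t_y$, $2\beta\le t_z$ and $\beta\le\pi-1$.
\item $\ell\ge k_yt_y+k_zt_z$.
\item $r_y+r_z\le k_y+k_z+\eta$ and $r_z\le k_z+\frac\eta2$.
\item $R\le\frac\ell2+\frac\eta2(b_z+\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \textbf{Lemma~\ref{lem:two}}(ii), every vertex of $U$ missed by $y$ is
adjacent to $z$. So \eqref{eq:maximal} gives $b_y\le|N(z)\cap P|$ and
$b_y\le|N(z)\cap Q|$, whence $2b_y\le t_z$. In the same way
$2b_z\le t_y\le t_z$.

The sets $Q\setminus N(y)$ and $Q\setminus N(z)$ are disjoint, so
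$b_y+b_z\le q$. Both terms are positive, so $\beta\le q-1$. By
\eqref{eq:maximal}, some $u\in Q$ is nonadjacent to $y$. This vertex is adjacent
to all $b_y$ neighbors of $y$ in $Y$, to all of $P$, and to $x$, which is not a
neighbor of $y$. Hence $b_y\le D-p-1\le D-q-1$. The same holds for $b_z$, and so
$\beta\le\pi-1$.

(ii) The sets $K\setminus N(y)$ and $K\setminus N(z)$ are disjoint. By
\textbf{Lemma~\ref{lem:two}}(iii), each vertex of the first has at least $t_y$
neighbors in $P\cup Q$, and each vertex of the second has at least $t_z$.

(iii) We have $t_y+t_z\ge p+q=2(D-\kappa)-\eta$, and therefore
$t_z\ge D-\kappa-\frac\eta2$. Substitute these bounds in \eqref{eq:degree}.

(iv) Every edge of $G[Y]$ meets $yz$ or is joined to it, so it has an endpoint
in $(N(y)\cup N(z))\cap Y$. By the choice of $yz$, each neighbor of $y$ in $Y$
has degree at most $r_z$ in $G[Y]$, and each neighbor of $z$ in $Y$ has degree at
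most $r_y$. Using (iii), we get
\begin{align*}
 R\le b_yr_z+b_zr_y
 &\le b_z(r_y+r_z)+(\beta-b_z)r_z\\
 &\le b_z(k_y+k_z+\eta)+(\beta-b_z)\bigl(k_z+\tfrac\eta2\bigr)\\
 &=b_zk_y+\beta k_z+\tfrac\eta2(b_z+\beta).
\end{align*}
By (i) and (ii), $b_zk_y+\beta k_z\le\frac12(t_yk_y+t_zk_z)\le\frac\ell2$.
\end{proof}

Parts (i) and (iv) give $R\le\ell+\eta\pi$, which is also true when $R=0$. Then
\eqref{eq:basic} gives
\[
 m\le D^2+\pi(D-\pi)\le\tfrac54D^2 .
\]
This proves \textbf{Theorem~\ref{thm:induced}} for even $D$.

\subsection{Odd Degree with \texorpdfstring{$\eta\ge1$}{eta at least 1}}

Let $D=2s+1$ and suppose $\eta\ge1$. We show that
\begin{equation}\label{eq:spare}
 R\le\ell+(\eta-1)\pi .
\end{equation}
This is clear if $R=0$, so let $R>0$ and apply
\textbf{Lemma~\ref{lem:remainder}}.

If $k_z\ge1$, then $\ell\ge t_z\ge2\beta$. Hence
$R\le\frac\ell2+\eta\beta\le\ell+(\eta-1)\beta$, and \eqref{eq:spare} follows.

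If $k_z=0$, then $1\le b_z\le r_z\le\frac\eta2$. Thus $\eta\ge2$ and
$b_z\le\eta-1$, so
\[
 \tfrac\eta2(b_z+\beta)=\eta\beta-\tfrac\eta2(\beta-b_z)
 \le(\eta-1)\beta+b_z\le(\eta-1)(\beta+1)\le(\eta-1)\pi .
\]
Part (iv) again gives \eqref{eq:spare}.

Substituting \eqref{eq:spare} in \eqref{eq:basic} yields
$m\le D^2+\pi(2s-\pi)\le D^2+s^2=f(D)$.

\subsection{Odd Degree with \texorpdfstring{$\eta=0$}{eta = 0}}

Let $D=2s+1$ and suppose $\eta=0$. Now $p=q$. Call this common value $t$, so
that $t+\kappa=D$. Estimate \eqref{eq:basic} becomes
\begin{equation}\label{eq:tight}
 m\le D^2+t\kappa-(\ell-R).
\end{equation}
Each of $t(\kappa-1)$ and $(t-1)\kappa$ is a product of two numbers with sum
$2s$, and so is at most $s^2$. It therefore suffices to improve the bound
$D^2+t\kappa$ by $t$ or by $\kappa$.

Suppose first that $R>0$. We have $t_y+t_z\ge2t$ and $t_z\ge t_y$, and
\eqref{eq:degree} gives $k_z\ge1+t_z-t$ and $k_y\ge1+t_y-t$. If $t_z>t$, then
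$k_z\ge2$. If $t_z=t$, then $t_y=t$ and $k_y,k_z\ge1$. In both cases
$\ell\ge2t$ by \textbf{Lemma~\ref{lem:remainder}}(ii). Part (iv) of that lemma
gives $\ell-R\ge\frac\ell2\ge t$, as required.

Suppose now that $R=0$. By \eqref{eq:tight} we may assume
$\ell<\min\{t,\kappa\}$. In particular $t\ge1$, and some $w\in K$ has no neighbor
in $P\cup Q$. Let $Y_P$ and $Y_Q$ consist of the vertices of $Y$ that are
complete to $P$ and to $Q$, respectively.

Every vertex of $Y_P\cup Y_Q$ is complete to $K$, since otherwise
\textbf{Lemma~\ref{lem:two}}(iii) would give $\ell\ge t$. A vertex of $Y_P$ thus
has the $D$ neighbors $K\cup P$, so it has no other neighbor and lies on no
parallel edges. The same holds for $Y_Q$ with $K\cup Q$. In particular, $Y_P$ and
$Y_Q$ are disjoint.

Let $w'$ be a neighbor of $w$. If $w'$ were nonadjacent to some $u\in P$ and to
some $u'\in Q$, then the edges $ww'$ and $uu'$ would be disjoint and not joined.
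So $w'$ is complete to $P$ or to $Q$, and $w'\notin K$ because $\ell<t$. Hence
\begin{equation}\label{eq:w}
 N(w)=Y_P\cup Y_Q\qquad\text{and}\qquad d(w)=|Y_P|+|Y_Q| .
\end{equation}

By \textbf{Lemma~\ref{lem:two}}(iii), every vertex of $Y$ with a neighbor in
$P\cup Q$ is adjacent to $w$, and so belongs to $Y_P\cup Y_Q$. No edge lies inside
$P$ or inside $Q$: such an edge would be far from one of the roots, and
\textbf{Lemma~\ref{lem:far}} would give $w$ a neighbor in $P\cup Q$. Since
$R=0$, the only edges avoiding $K\cup P$ are the $t|Y_Q|$ edges between $Q$ and
$Y_Q$. The roles of $P$ and $Q$ are symmetric, so
\begin{equation}\label{eq:last}
 m\le\sum_{u\in K}d(u)+Dt+t\min\{|Y_P|,|Y_Q|\}.
\end{equation}

Each vertex of $P$ is complete to $Q\cup Y_P$, which gives $|Y_P|\le\kappa$.
Likewise $|Y_Q|\le\kappa$. If either inequality is strict, then \eqref{eq:last}
gives $m\le D^2+t(\kappa-1)\le f(D)$.

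Otherwise $|Y_P|=|Y_Q|=\kappa$. Every vertex of $P\cup Q$ then has $D$ neighbors
outside $K$, so $\ell=0$ and \eqref{eq:w} holds for every vertex of $K$. These
vertices have degree $2\kappa$, which is at most $D-1$ because $D$ is odd. Now
\eqref{eq:last} gives
\[
 m\le\kappa(D-1)+Dt+t\kappa=D^2+(t-1)\kappa\le f(D).
\]
This completes the proof of \textbf{Theorem~\ref{thm:induced}}. \qed

\subsection{What Is Not Proved}

The hypothesis that $S$ is induced enters \textbf{Section~\ref{sec:exact}} in
three ways. First, \textbf{Lemma~\ref{lem:far}} says nothing about a vertex joined
to a root only by unmarked edges, so parts (i) and (ii) of
\textbf{Lemma~\ref{lem:two}} can fail at such vertices. Second, part (iii) of that
lemma needs the edges from $y$ to $P\cup Q$, and from the roots to $w$, to be
marked. Third, the bound $R\le b_yr_z+b_zr_y$ uses that every neighbor of $y$ or
$z$ in $Y$ is reached by a marked edge. We have not been able to control all three
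error terms at once without losing the sharp constant. For strong cliques that are
not induced, the only proof of \textbf{Conjecture~\ref{conj:fgst}} known to us is
still that of~\cite{LQYS}.

\section*{Declaration on the Use of Generative AI}

The proofs and the text were produced by an AI system. No step depends on a
computer calculation.

\end{document}
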